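\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vr}{\vec r}
\newcommand{\vQ}{\vec Q}

\begin{document}
\title{All Polynomial Excitations over Novel Correlations in Arbitrary Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $N$-body Hamiltonian in $D$ dimensions whose ground state is a
Gaussian times a power of the product of all determinants of $D$ position
vectors. For every $D\ge2$, every $N\ge D+2$ and every positive coupling, we
determine all solutions that are a polynomial times the ground state. They are
spanned by two explicit Laguerre families, one in the distances of the
particles from the origin and one in their second-moment tensor. For $D\ge3$ and
impenetrable singularities, no other eigenstate has an analytic ratio to the
ground state where a particle reaches the origin. We also construct exact
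fermionic ground and excited states for every $N\ge D$.
\end{abstract}
\maketitle

Every eigenstate of the Calogero-Sutherland model (CSM) in a harmonic trap is a
polynomial times a Jastrow ground state \cite{cs}. Ground states of this kind
also occur in higher dimensions. Murthy, Bhaduri and Sen built one from the
cross products of position vectors in the plane \cite{mbs}, and Ghosh extended
their construction to $D$ dimensions by using $D\times D$ determinants
\cite{ghosh}. How far the solvability of the CSM carries over to these models
depends on which polynomials produce excited states.

In this letter we find all such polynomials for $N\ge D+2$ particles in any
dimension $D\ge2$. The states are easy to write down, and the main work is to
prove that there are no others. We also remove the restriction of
Ref.~\cite{ghosh} that fermionic states are available only for odd
$\binom{N-2}{D-2}$.

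For $D\ge3$, Ref.~\cite{ghosh} gives one radial state at each energy $E_0+2n$.
Later extensions to other correlations \cite{gr} and other confining potentials
\cite{khare} again give radial towers. For $D=2$, Bhaduri {\it et al.}
\cite{bklms} found the polynomial solutions in $\sum|z_i|^2$, $\sum z_i^2$ and
$\sum\bar z_i^2$, and left open whether more exact solutions exist. A similarity
transformation relates such Hamiltonians formally to free oscillators
\cite{gpr}, but it does not decide which formal solutions are polynomials.
Collective polynomial states of models with the different Jastrow factor
$\prod|\vr_i-\vr_j|^g$ are discussed in Ref.~\cite{mms}. We know of no earlier
completeness result for the determinantal models.

Let $N\ge D\ge2$ and $g>0$. For each set $I$ of $D$ particles, let $P_I$ be the
determinant of their position vectors. Put
\begin{equation}
W=\prod_I|P_I|^g,\qquad \psi_0=W e^{-\frac12\sum_i\vr_i^{\,2}},\qquad
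\kappa=g\binom{N-1}{D-1},\qquad \gamma=g\binom ND .
\end{equation}
The Hamiltonian is
\begin{equation}
H=\frac12\sum_{i=1}^N\Big[-\nabla_i^2+\vr_i^{\,2}
+g(g-1)\sum_I\frac{(\nabla_iP_I)^2}{P_I^2}
+g^2\sum_{I\ne I'}\frac{\nabla_iP_I\cdot\nabla_iP_{I'}}{P_IP_{I'}}\Big].
\end{equation}
Its interaction equals $\sum_i\nabla_i^2W/2W$, so $H\psi_0=E_0\psi_0$ with
$E_0=D(N/2+\gamma)$. For $D=2$ this is the model of Ref.~\cite{mbs}. For $D\ge3$
it is the model of Ref.~\cite{ghosh}, with the last sum there taken over all
pairs of different ordered index tuples. Overlapping tuples must be included if
$\psi_0$ is to be an eigenstate. Setting $\psi=\psi_0\phi$ and
$E=E_0+\epsilon$ gives
\begin{equation}
K\phi=\epsilon\phi,\qquad K=\sum_i\Big(\vr_i\cdot\nabla_i-\frac12L_i\Big),
\qquad L_i=W^{-2}\nabla_i\cdot W^2\nabla_i .
\label{eig}
\end{equation}

We call the sets $P_I=0$ walls, and the connected components of their complement
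chambers. For $g>\frac12$ we define $H$ as the Friedrichs extension from smooth
functions supported away from the walls. It is a direct sum over the chambers,
so the walls are impenetrable. The quadratic form of $H-E_0$ is
$\frac12\int\sum_i|\nabla_i\phi|^2\psi_0^2$. A polynomial restricted to one
chamber lies in the form domain. Indeed, the gradient of a cutoff at
$|P_I|\sim\delta$ contributes $O(\delta^{2g-2+s})$ for any $0<s<1$, because
$|P_I|^{-s}$ is integrable against a Gaussian. Thus $E_0$ is the lowest energy,
and each polynomial solution of (\ref{eig}) gives an eigenstate in every chamber.

To obtain excited states, define
\begin{equation}
\rho_i=\vr_i^{\,2},\qquad S=\sum_i\vr_i\,\vr_i^{\,T},\qquad
t=\tr S=\sum_i\rho_i,\qquad \sigma=S-t/D ,
\end{equation}
and write $\partial_i=\partial/\partial\rho_i$. For any matrix $A$ and numbers
$\lambda_i$, the determinants satisfy
\begin{equation}
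\sum_i\nabla_iP_I\cdot(A+\lambda_i)\vr_i=\Big(\tr A+\sum_{i\in I}\lambda_i\Big)P_I .
\label{cov}
\end{equation}
Now $\nabla_iF(\rho)=2(\partial_iF)\vr_i$ and $\nabla_iF(S)=2(\partial_SF)\vr_i$,
where the symmetric matrix $\partial_SF$ is defined by
$dF=\tr(\partial_SF\,dS)$. With $\nu=N/2+\gamma$, Eq.~(\ref{cov}) therefore gives
\begin{align}
KF(\rho)&=-2\sum_i\big[\rho_i\partial_i^2+(D/2+\kappa-\rho_i)\partial_i\big]F,
\label{Krho}\\
KF(S)&=-2\tr\big[S\partial_S^2+(\nu-S)\partial_S\big]F .
\label{KS}
\end{align}
The first operator has the Laguerre eigenfunctions
\begin{equation}
\phi=\prod_{i=1}^N{\cal L}_{n_i}^{(D/2+\kappa-1)}(\rho_i),\qquad
\epsilon=2\sum_in_i .
\label{fam1}
\end{equation}
For the second, take a symmetric matrix $Y$ and form
\begin{equation}
{\cal G}=\det(1+Y)^{-\nu}\,e^{\tr SU},\qquad U=Y(1+Y)^{-1}.
\label{fam2}
\end{equation}
Then $K{\cal G}=2[\tr S(U-U^2)-\nu\tr U]{\cal G}$, which is twice the Euler
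derivative of ${\cal G}$ in $Y$. The coefficient of each monomial of degree $n$
in $Y$ is thus a solution with $\epsilon=2n$. Its leading term is a nonzero
multiple of the same monomial in $S$, so these coefficients form a basis of the
polynomials in $S$.

The operator (\ref{KS}) is the generator of a Wishart process \cite{bru}, and its
eigenfunctions are Laguerre polynomials of matrix argument \cite{herz}. For
$N=D$ and no trap, the reduction to it appears in Ref.~\cite{larsson}. For $D=2$
the family (\ref{fam2}) is that of Ref.~\cite{bklms}. Our main results are the
following.

\medskip\noindent
(A) {\it Let $D\ge2$, $N\ge D+2$ and $g>0$. Every nonzero polynomial solution of
(\ref{eig}) has $\epsilon=2n$ for an integer $n\ge0$, and is a linear combination
of the solutions (\ref{fam1}) and the coefficients of (\ref{fam2}). No exchange
symmetry is assumed. The number of independent solutions at level $n$ is exactly}
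\begin{equation}
\binom{n+N-1}{n}+\binom{n+d-1}{n}-1,\qquad d=\tfrac12D(D+1).
\label{count}
\end{equation}

\noindent
(B) {\it Let $D\ge3$, $N\ge D+2$ and $g>\frac12$, and let $\psi$ be any eigenstate
of $H$ in a chamber $C$. Suppose $\psi/\psi_0$ extends analytically to a
neighbourhood of one boundary point of $C$ at which a particle is at the origin.
Then $\psi/\psi_0$ is one of the polynomials in (A).}
\medskip

For symmetric polynomials, the first term of (\ref{count}) is replaced by the
number of partitions of $n$ into at most $N$ parts. In three dimensions the
levels $n=1,2,3$ thus contain exactly $6$, $22$ and $58$ symmetric polynomial
solutions. The radial tower supplies one in each.

We begin the proof with some general remarks. ``Generic'' will mean outside a
proper algebraic subset. An identity between continuous functions that holds
generically holds everywhere, and we use this without comment.

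A symmetric matrix is scalar if it has a spanning set of eigenvectors of which no
two are orthogonal. Hence, for $D$ or more generic vectors, the equations
$(A+\lambda_i)\vr_i=0$ with $A$ symmetric and traceless force $A=0$ and
$\lambda_i=0$. This says that the $\rho_i$ and the $d-1$ components of $\sigma$
have independent differentials. In particular, the polynomials in $\rho$ and
those in $S$ have only the polynomials in $t$ in common. This accounts for the
last term of (\ref{count}).

Call a local analytic function {\it reduced} if it has the form
$F(\sigma,\rho_1,\dots,\rho_N)$. The chain rule and (\ref{cov}) give
\begin{equation}
KF=(\text{a reduced function})-4T,\qquad
T=\sum_{i=1}^N\vr_i\cdot B_i\vr_i,\qquad B_i=\partial_i\partial_\sigma F ,
\label{cross}
\end{equation}
where the $B_i$ are symmetric and traceless. We shall see that the term $T$
prevents the two families from mixing.

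If $\phi$ is an analytic solution of (\ref{eig}), the poles of $K\phi$ must
cancel. So $\phi$ obeys the {\it wall conditions}
\begin{equation}
\sum_i\nabla_iP_I\cdot\nabla_i\phi=0\quad\text{on}\quad P_I=0 ,
\label{wall}
\end{equation}
which are curved analogues of the quasi-invariance conditions for the CSM
\cite{cv}. By (\ref{cov}), every reduced function obeys them too.

We shall expand in the position $\vr=\vr_N$ of the last particle. Write
$\nabla=\nabla_N$, and let $f_m$ be the part of $f$ of degree $m$ in $\vr$. For a
set $J$ of $D-1$ other particles, let $H_J$ be the hyperplane they span and
$\vQ_J$ their generalized cross product, which is normal to $H_J$. At
$\vr=\sum_{j\in J}c_j\vr_j$, the differential of $P_{J\cup\{N\}}$ is
$\pm\vQ_J\cdot(d\vr-\sum c_j\,d\vr_j)$. Any $f$ obeying (\ref{wall}) therefore
satisfies
\begin{equation}
\vQ_J\cdot\nabla f_{m+2}=\sum_{j\in J}c_j\,\vQ_J\cdot\nabla_jf_m
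\quad\text{at}\quad \vr=\sum_{j\in J}c_j\vr_j .
\label{rec}
\end{equation}
This is a polynomial identity in the $c_j$, so it also holds for complex $c_j$.
We need four auxiliary facts.

\medskip\noindent
(i) {\it Let $w$ be a product of positive powers of absolute values of linear
forms, and $\Gamma$ a component of $\{w>0\}$. Let $\tau$ be a linear form that is
positive on $\overline\Gamma\setminus\{0\}$. Let $a,b$ be constant positive
semidefinite matrices such that $\nabla\tau$ spans $\ker a$ and
$\nabla\tau\cdot b\nabla\tau>0$. Fix $m>0$. For small $\delta>0$, the equation
$\nabla\cdot w(a+\delta b)\nabla p=0$ has no nonzero homogeneous polynomial
solution of degree $m$.}
\medskip

Suppose otherwise. Along a sequence $\delta\to0$, normalized real solutions
$p_\delta$ converge to some $p\ne0$. Since $w$ vanishes on the boundary of
$\Gamma$, integration by parts gives
$\int_\Gamma w\,\nabla u\cdot(a+\delta b)\nabla p_\delta=0$ whenever $u$ is
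$e^{-\tau}$ times a polynomial. With $u=e^{-\tau}p_\delta$, the limit is
$\int_\Gamma we^{-\tau}\nabla p\cdot a\nabla p=0$. Hence $p=c\tau^m$ with $c\ne0$.
With $u=e^{-\tau}$, we divide by $\delta$ before taking the limit and find
$\int_\Gamma we^{-\tau}\tau^{m-1}=0$. This contradiction proves (i).

To apply it, write every position vector as
$\vr_j={\rm diag}(\sqrt\delta,\dots,\sqrt\delta,1)\vec z_j$. Fix generic
$\vec z_1,\dots,\vec z_{N-1}$ with positive last components. In the variable
$\vec z_N$, the equation $\delta L_Np=0$ has the form in (i), with
$a={\rm diag}(1,\dots,1,0)$ and $b=1-a$. We take $\tau$ to be the last component
and choose $\Gamma$ inside the cone spanned by $\vec z_1,\dots,\vec z_D$. After
clearing denominators, $L_Np=0$ is a linear system whose coefficients are
polynomial in $\vr_1,\dots,\vr_{N-1}$. It has only the zero solution at one
configuration, and hence generically. Thus
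\begin{equation}
L_Nf_m=0\ \text{ and }\ m>0\quad\Longrightarrow\quad f_m=0 .
\label{uniq}
\end{equation}

\noindent
(ii) {\it Suppose $f_0$ and $f_2$ satisfy (\ref{rec}) near generic
$\vr_1,\dots,\vr_{N-1}$. Then $f_0+f_2=F+u\rho_N+O(r^4)$, where $F$ is reduced
and $u$ is independent of $\vr$.}
\medskip

Write $f_2=\frac12\vr\cdot A\vr$. By (\ref{rec}), the vector $\nabla_jf_0-A\vr_j$
lies in every $H_J$ with $j\in J$, so it is parallel to $\vr_j$. Hence on
$\vr=0$ the differential $df_0$ is a combination of $d\sigma$ and the $d\rho_j$,
and locally $f_0=F(\sigma,\rho_1,\dots,\rho_{N-1})$. Use the same formula to
define $F$ for $\vr\ne0$. The difference $f_0+f_2-F$ satisfies (\ref{rec}) for
$m=0$ and vanishes at $\vr=0$. The matrix of its quadratic term therefore has
every $\vr_j$ as an eigenvector, and is scalar. This proves (ii).

\medskip\noindent
(iii) {\it Let $D\ge3$ and let $\vr_1,\dots,\vr_{D+1}$ be generic. Suppose a
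quartic form $e(\vr)$ satisfies $\vQ_J\cdot\nabla e=0$ at all complex points of
$H_J$ with $\vr^{\,2}=0$, for every $J\subset\{1,\dots,D+1\}$ of size $D-1$. Then
$\vr^{\,2}$ divides $e$.}
\medskip

Take three dimensions first. The hypothesis says that each cubic
$\vQ_J\cdot\nabla e(\sum c_j\vr_j)$ equals $(\sum c_j\vr_j)^2$ times a linear form
in the $c_j$. This is a linear system for $e$ and these forms, with coefficients
polynomial in the $\vr_j$. All multiples of $\vr^{\,2}$ solve it. So it is enough
to find one complex configuration with no further solution.

Parametrize the null cone by $\vec\zeta(s)=(1-s^2,\,i(1+s^2),\,2s)$, and put
$h(s)=e(\vec\zeta(s))$, a polynomial of degree at most eight. Since
$\vec\zeta(s)\cdot\vec\zeta(u)=-2(s-u)^2$, the plane through $\vec\zeta(s)$ and
$\vec\zeta(u)$ has normal $(s-u)\vec\zeta\,'(s)-2\vec\zeta(s)$. Its condition at
$\vec\zeta(s)$ reads
\begin{equation}
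(s-u)h'(s)=8h(s).
\end{equation}
Choose $\vr_j=\vec\zeta(j)$ for $j=1,2,3$ and $\vr_4=(0,0,1)$. At each $s=j$ the
condition holds for two values of $u$, so $h(j)=h'(j)=0$ and
\begin{equation}
h=(s-1)^2(s-2)^2(s-3)^2(k_0+k_1s+k_2s^2).
\end{equation}
The plane of $\vr_j$ and $\vr_4$ also contains $\vec\zeta(-j)$. Hence $sh'=4h$ at
$s=-1,-2,-3$, which gives
\begin{equation}
\begin{pmatrix}-11&5&1\\-13&-4&68\\-1&-7&51\end{pmatrix}
\begin{pmatrix}k_0\\k_1\\k_2\end{pmatrix}=0 .
\end{equation}
The determinant is $70$. So $e$ vanishes on the null cone and is divisible by
$\vr^{\,2}$.

Higher dimensions follow by induction. Inside $H_J$, take the $D-1$ vectors of
$J$ and a vector along the line where $H_J$ meets the plane of the remaining two.
These are $D$ generic vectors in $D-1$ dimensions. Any $D-2$ of them span a
subspace $H_J\cap H_{J'}$, whose normal within $H_J$ is a combination of $\vQ_J$
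and $\vQ_{J'}$. The restriction of $e$ to $H_J$ thus satisfies the hypothesis, and
$e$ vanishes on the null vectors of every $H_J$. There are at least ten such
hyperplanes. On the null conic of a generic three-dimensional subspace they give
at least twenty zeros of $e$, whose restriction has degree eight. So $e$ vanishes
on the whole null cone, which proves (iii).

\medskip\noindent
(iv) {\it Let $D\ge3$, and consider at least $D+1$ vectors $\vr_j$ and constant
symmetric traceless matrices $B_j$. Suppose $\sum_j\vr_j\cdot B_j\vr_j$ is
constant, near a generic point, on the level set of $(\sigma,\rho)$ through that
point. Then all the $B_j$ are equal.}
\medskip

By holding the other vectors fixed, we may assume that there are exactly $D+1$.
The fields
\begin{equation}
M_{jk}=\vr_j\cdot\nabla_k-\vr_k\cdot\nabla_j
\end{equation}
span the tangent spaces of the level sets of $S$ wherever $S$ is invertible. Put
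$M'_{jk}=M_{jk}/(\vr_j\cdot\vr_k)$. This field changes $\rho_k$ and $\rho_j$ at the
rates $2$ and $-2$. The cyclic sums $M'_{jk}+M'_{kl}+M'_{lj}$ therefore span the
tangent spaces of the level sets of $(\sigma,\rho)$. The hypothesis is equivalent
to the vanishing, at the given point, of all repeated derivatives along these
sums. That is a linear system for the $B_j$ with rational coefficients, and equal
$B_j$ always solve it. Again one configuration suffices.

Choose the unit vectors of a regular simplex, with $\vr_j\cdot\vr_k=-1/D$. Here
$\sigma=0$, so the level set contains all rotated configurations. With
$Z_j=\vr_j\vr_j^{\,T}-1/D$, the function $\sum_j\tr(B_jRZ_jR^T)$ is then constant
on $SO(D)$. The constant is zero, as averaging shows. For $D\ge3$ the symmetric
traceless matrices form an absolutely irreducible representation, so Schur
orthogonality gives $\sum_jB_j\otimes Z_j=0$. Since
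$\tr Z_jZ_k=-\frac1D\tr Z_j^2$ for $j\ne k$, the only linear relation among the
$Z_j$ is $\sum_jZ_j=0$. Hence the $B_j$ are equal, which proves (iv).

We now combine these facts. Let $D\ge3$ and $N\ge D+2$. Let $\phi$ be an analytic
solution of (\ref{eig}) near a point where $\vr=0$ and the other vectors are
generic. We claim that near this point
\begin{equation}
\phi=F_1(S)+F_2(\rho).
\label{split}
\end{equation}

The operator $L_N$ lowers the degree in $\vr$ by two, and the rest of $K$
preserves it. The part of $\phi$ odd in $\vr$ is itself a solution, so $L_N$
annihilates its lowest term. By (\ref{uniq}) it vanishes. By (ii), there is then a
reduced function whose difference from $\phi$ is $u\rho_N+e+O(r^6)$, with $e$
quartic in $\vr$. Equation (\ref{rec}) for this difference gives
\begin{equation}
\vQ_J\cdot\nabla e=\rho_N\sum_{j\in J}c_j\,\vQ_J\cdot\nabla_ju\quad\text{on }H_J .
\end{equation}
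By (iii), $e=\rho_Nq$ with $q$ quadratic. Since $\vQ_J\cdot\vr=0$ on $H_J$, the
pair $u,q$ satisfies (\ref{rec}) with $m=0$. A second use of (ii) gives
\begin{equation}
\phi=F+v\rho_N^2+O(r^6),
\end{equation}
with $F$ reduced and $v$ independent of $\vr$.

Insert this into (\ref{eig}). Let $\simeq$ denote equality up to analytic
multiples of $\rho_N$ and terms $O(r^4)$. By (\ref{cross}),
\begin{equation}
\sum_{i=1}^N\vr_i\cdot B_i\vr_i\simeq G ,
\label{key}
\end{equation}
where $G$ is reduced. We may set the argument $\rho_N$ to zero in $G$ and in the
$B_i$. At $\vr=0$, all of them are constant on each level set of
$(\sigma,\rho_1,\dots,\rho_{N-1})$. So (iv) gives $B_1=\dots=B_{N-1}$, and
(\ref{key}) becomes
\begin{equation}
\vr\cdot(B_N-B_1)\vr\simeq G-\tr B_1\sigma .
\end{equation}
Setting $\vr=0$ shows that the right side is the zero function of
$(\sigma,\rho_1,\dots,\rho_{N-1})$. The quadratic terms then show that $B_N-B_1$
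is scalar. Being traceless, it vanishes.

Thus $(\partial_j-\partial_1)F$ is independent of $\sigma$ at $\rho_N=0$, for all
$j\le N$. In the variables $(\sigma,t,\rho_2,\dots,\rho_N)$ these are the partial
derivatives in the $\rho_j$. It follows that $F=F_1(S)+\tilde F(\rho)+O(\rho_N^2)$,
and so $\phi=F_1+\tilde F+O(r^4)$. At $\vr=0$, Eq.~(\ref{eig}) now says
$(K-\epsilon)F_1=-(K-\epsilon)\tilde F$. The left side depends only on
$(\sigma,t)$ and the right side only on $\rho$. So $(K-\epsilon)F_1$ is a function
of $t$ alone.

For $f=\phi-F_1$, both $f_0$ and $(K-\epsilon)f$ therefore depend only on $\rho$.
Suppose $f_{2k-2}$ also does. Then $L_Nf_{2k}$ is $\rho_N^{k-1}$ times a function
of $\rho_1,\dots,\rho_{N-1}$. Since
$L_N\rho_N^k=4k(k-1+D/2+\kappa)\rho_N^{k-1}$, Eq.~(\ref{uniq}) shows that $f_{2k}$
is a constant times $\rho_N^k$ times that function. By induction $f$ depends only
on $\rho$, which proves (\ref{split}).

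To deduce (A), note that (\ref{split}) implies
\begin{equation}
M_{jk}\phi=2(\vr_j\cdot\vr_k)\,R_{jk}(\rho),\qquad
R_{jk}=(\partial_k-\partial_j)F_2 .
\label{Rjk}
\end{equation}
If $\phi$ is a polynomial, $R_{jk}$ is a rational function of the coordinates,
invariant under separate rotations of the particles. Its only possible
denominator is the irreducible polynomial $\vr_j\cdot\vr_k$, whose zero set is not
invariant. So $R_{jk}$ is a polynomial, and hence a polynomial in $\rho$.
Integrating at fixed $t$, we may take $F_2$ in (\ref{Rjk}) to be a polynomial.
Then $\phi-F_2$ is invariant under the group $SO(N)$ generated by the $M_{jk}$.
For $N>D$, every such polynomial is a polynomial in $S$ \cite{weyl}. Since
(\ref{fam1}) and (\ref{fam2}) give eigenbases of the two polynomial rings, (A)
follows for $D\ge3$.

For (B), label the particle at the origin $N$. Take a generic point of $C$ near
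the given boundary point and shrink $\vr_N$ towards zero. This path stays in $C$,
so (\ref{split}) holds on an open subset of $C$. By ellipticity $\phi$ is analytic
throughout $C$, and $C$ is the product of $\{\rho_i>0\}$ with a connected set of
directions. Fixing generic directions in (\ref{Rjk}) extends the $R_{jk}$
analytically to all positive $\rho$. The first equation in (\ref{Rjk}) and the
integrability conditions for the second continue with them. Integration over the
simplices of fixed $t$ then gives a global $F_2(\rho)$ with $M_{jk}(\phi-F_2)=0$.
Each level set $S=S_0$ in $C$ is connected, being the image of $C$ under
$\vr_i\mapsto S_0^{1/2}S^{-1/2}\vr_i$. So (\ref{split}) holds on all of $C$.

We may take $\phi$ real. Subtract its projection on the polynomial states of the
same energy. It is then orthogonal, with weight $\psi_0^2$ on $C$, to all
polynomials in $S$ and all polynomials in $\rho$. The weight has finite
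exponential moments in these variables, so $\phi$ is orthogonal to all bounded
functions of $S$ and of $\rho$. We finish with a truncation argument used in
optimal transport \cite{st}. Clip $F_1$ and $F_2$ separately to $[-k,k]$, and call
the sum $\phi^{(k)}$. Then $|\phi^{(k)}|\le|\phi|$ and $\phi^{(k)}\to\phi$
pointwise. Hence $\int_C\phi^2\psi_0^2=\lim_k\int_C\phi\,\phi^{(k)}\psi_0^2=0$,
which proves (B).

Two dimensions need a separate argument, because (iii) and (iv) assume $D\ge3$.
Let $D=2$ and $N\ge4$, and let $\phi$ be a polynomial solution of angular
momentum $l$. It suffices to derive (\ref{Rjk}) locally. We use polar angles
$\theta_i$ and expand about $\theta=0$, near generic $\rho$. The only part of
$\sum_iL_i$ that lowers the degree in $\theta$ is
\begin{equation}
\Lambda=w^{-1}\sum_i\rho_i^{-1}\partial_{\theta_i}w\,\partial_{\theta_i},\qquad
w=\prod_{i<j}|\theta_i-\theta_j|^{2g}.
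\end{equation}
The wall conditions become
$\rho_i^{-1}\partial_{\theta_i}\phi=\rho_j^{-1}\partial_{\theta_j}\phi$ on
$\theta_i=\theta_j$, and they hold degree by degree. They are satisfied by the
deformed power sums $p_k=\sum_i\rho_i\theta_i^k$ (compare Ref.~\cite{sv}).

Conversely, a homogeneous polynomial $p(\theta)$ of degree $m\le N$ that obeys
them is a polynomial in $p_1,\dots,p_m$. To see this, interpolate the values
$\rho_i^{-1}\partial_{\theta_i}p$ at the nodes $\theta_i$ by Lagrange's formula.
The wall conditions cancel its poles, so $dp=\sum_{k\le m}a_k\,dp_k$ with
polynomials $a_k$ of degree $m-k$. After subtracting $a_mp_m$, both $p$ and the
remaining $a_k$ are locally functions of $p_1,\dots,p_{m-1}$. The differentials of
these stay independent at generic points of each wall, so the $a_k$ obey the wall
conditions. Induction and Euler's identity $mp=\sum_kka_kp_k$ give the assertion.

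Use $\xi=S_{12}=p_1+O(\theta^3)$ and $\eta=S_{22}=p_2+O(\theta^4)$ in place of
$\sigma$. Subtracting reduced functions order by order gives
\begin{equation}
\phi=F(\rho,\xi,\eta)+\alpha p_3+\beta p_4+\beta'p_1p_3+O(\theta^5),
\end{equation}
where $\alpha,\beta,\beta'$ depend on $\rho$. In these variables (\ref{cross})
holds with $T=\sum_i(x_iy_i\,\partial_iF_\xi+y_i^2\,\partial_iF_\eta)$, where
$\vr_i=(x_i,y_i)$. We also have
\begin{gather}
\Lambda p_3=6(1+\kappa)\sum_i\theta_i,\qquad
\Lambda(p_1p_3)=p_1\Lambda p_3+6p_2,\nonumber\\
\Lambda p_4=12\sum_i\theta_i^2+8g\sum_{i<j}(\theta_i^2+\theta_i\theta_j+\theta_j^2).
\end{gather}
From now on $F$ and its derivatives are evaluated at $\xi=\eta=0$. The terms of
first and second order in (\ref{eig}) give
\begin{align}
8\rho_i\partial_iF_\xi+6(1+\kappa)\alpha&=c\rho_i,\label{o1}\\
8\sum_i\rho_i\theta_i^2\,\partial_iF_\eta+\beta\Lambda p_4
&=c'p_2+p_1\sum_i\rho_iu_i\theta_i,\label{o2}
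\end{align}
for some functions $c,c',u_i$ of $\rho$. The mixed terms of (\ref{o2}) give
$8g\beta/(\rho_i\rho_j)=u_i+u_j$ for $i\ne j$. Hence
$\beta(\rho_1^{-1}-\rho_2^{-1})(\rho_3^{-1}-\rho_4^{-1})=0$, so $\beta=0$ and all
$u_i=0$. The diagonal terms then show that $F_\eta$ depends only on $t$. By
(\ref{o1}), $F_\xi$ depends only on $t$ and $\Pi=\prod_i\rho_i$.

Rotating all angles together gives $tF_\xi=ilF$ and
$t^2F_{\xi\xi}+2tF_\eta=-l^2F$. The terms of order zero in (\ref{eig}) read
$(K-\epsilon)F=\frac12tF_{\xi\xi}+(N+2\gamma)F_\eta$, with $K$ acting as in
(\ref{Krho}). Therefore
\begin{equation}
\Big(K-\epsilon+\frac{l^2}{2t}\Big)F=(N+2\gamma-1)F_\eta(t).
\label{o0}
\end{equation}
If $l=0$, take a local solution $v(t)$ of (\ref{o0}), which for functions of $t$
is an ordinary differential equation. Then $F_2(\rho)=F-v$ solves (\ref{eig}).

If $l\ne0$, then $F=tF_\xi/(il)$ depends only on $t$ and $\Pi$. The only term of
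(\ref{o0}) that is not a function of these two variables is
$-2(\sum_i\rho_i^{-1})\,\Pi\partial_\Pi(\Pi\partial_\Pi+\kappa)F$. Since
$\sum_i\rho_i^{-1}$ is independent of $t$ and $\Pi$, this term vanishes, and
$F=v(t)+v_1(t)\Pi^{-\kappa}$. The identity continues analytically over each
simplex of fixed $t$. There $F=\phi|_{\theta=0}$ is bounded, so $v_1=0$. In this
case put $F_2=0$.

In both cases $\phi-F_2$ is a solution of angular momentum $l$ that equals $v(t)$
at $\theta=0$. The functions of $S$ with this angular momentum are
$\Phi=e^{il\Theta}h(t,\det S)$, where $\Theta$ is the angle of the major axis of
$S$. The leading term of $\det S$ is $q=tp_2-p_1^2$, and
\begin{equation}
\Lambda q^k=2k(2k+N-3+2\gamma)\,t\,q^{k-1}.
\label{Lq}
\end{equation}
For generic $\rho$, $\Lambda$ is injective on translation invariant homogeneous
polynomials of any fixed positive degree. This follows from (i) on the space of
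angle differences, with $\rho_1=\rho_N=1/\delta$, the other $\rho_i=1$,
$\Gamma=\{\theta_1<\dots<\theta_N\}$ and $\tau=\theta_N-\theta_1$.

Now suppose $\phi-F_2-\Phi=O(\theta^m)$. This holds for $m=1$ with $h=v$. The term
$p$ of degree $m$ is translation invariant, because the angular momentum is
fixed. By (\ref{eig}), $2(K-\epsilon)\Phi=\Lambda p+O(\theta^{m-1})$. The left side
is again of the form $e^{il\Theta}\tilde h(t,\det S)$. So $\Lambda p$ is zero for
odd $m$, and a function of $t$ times $q^{m/2-1}$ for even $m$. By injectivity and
(\ref{Lq}), $p$ is zero or a function of $t$ times $q^{m/2}$, and it can be
absorbed into $\Phi$. Thus $\phi-F_2$ agrees with a function of $S$ to every
order, and the analytic functions $M_{jk}(\phi-F_2)$ vanish. This is (\ref{Rjk}),
and the proof of (A) is complete.

We turn finally to fermions. As in the CSM \cite{cs}, the sign of the wave
function may be chosen separately in each chamber. The choice
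${\rm sgn}\prod_IP_I$ of Ref.~\cite{ghosh} is only one possibility.

\medskip\noindent
(C) {\it For every $N\ge D\ge2$ there is a nonzero antisymmetric function $\chi$
that is constant on each chamber. Hence, for $g>\frac12$, the fermionic ground
state energy is $E_0$, and $\chi\psi_0\phi$ is a fermionic eigenstate for every
symmetric polynomial solution $\phi$.}
\medskip

For $D=2$ or $N=D$, the choice ${\rm sgn}\prod_IP_I$ works. Otherwise it suffices
to find a chamber $C$ that no odd permutation maps to itself. We then put
$\chi={\rm sgn}\,\pi$ on $\pi C$ for each permutation $\pi$, and $\chi=0$ on the
other chambers.

For $N=D+1$, take the chamber of a generic configuration with $\sum_i\vr_i=0$. The
determinant with rows $(1,\vr_i)$ is a sum of terms $\pm P_I$ that are all equal
at this configuration. It therefore has a fixed sign on $C$. Since it is
antisymmetric, no odd permutation preserves $C$.

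For $N\ge D+2$ and $D\ge3$, take the chamber of $\vr_i=s_i(1,i,\dots,i^{D-1})$,
with signs $s_i=\pm1$. Let $i<j$, and let $J$ be a set of $D-1$ other indices. By
Vandermonde's formula,
\begin{equation}
{\rm sgn}\big[(\vr_i\cdot\vQ_J)(\vr_j\cdot\vQ_J)\big]
=s_is_j(-1)^{\#\{k\in J:\ i<k<j\}} .
\end{equation}
As $1\le D-1\le N-3$, this sign is independent of $J$ exactly when $j=i+1$ or
$(i,j)=(1,N)$. These pairs are the edges of an $N$-gon, known as the
inseparability graph in oriented matroid theory \cite{om}. A permutation that
preserves $C$ must be a symmetry of this polygon that preserves the edge signs.
By choosing the $s_i$ we can obtain any edge signs with product $(-1)^{D-1}$.

For even $D$ we have $N\ge6$, and we use three negative edges with cyclic spacings
$1,2,N-3$. For odd $D$ and $N\ge7$, we use four with spacings $1,1,2,N-4$. Neither
pattern has a nontrivial symmetry. Only $D=3$ with $N=5,6$ remains. There we use
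two adjacent negative edges. The one nontrivial symmetry is the reflection through
their common vertex, which is a product of two transpositions and hence even. This
proves (C).

To summarize, for $N\ge D+2$ the polynomial excitations over the determinantal
ground state are exactly the linear combinations of one-particle radial states and
collective states of the tensor $S$. The symmetric ones can be realized by both
bosons and fermions. Some condition on $N$ is needed in (A), since for $N=D$ the
polynomial $\vr_1\cdot\vr_2$ is a further solution. Our argument leaves the case
$N=D+1$ undecided. The polynomial states do not give the whole spectrum. The trial
state $x_1\psi_0$, with $x_1$ a component of $\vr_1$, is orthogonal to all ground
states and has mean excitation energy $D/(D+2\kappa)<1$. So $H$ has spectrum
strictly between $E_0$ and $E_0+1$. Results (A) and (B) show that the remaining
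eigenstates cannot be reached by a polynomial ansatz, nor, for $D\ge3$, by any
factor that is analytic where a particle reaches the origin.

\begin{thebibliography}{99}

\bibitem{cs} F. Calogero, J. Math. Phys. {\bf 12}, 419 (1971);
B. Sutherland, J. Math. Phys. {\bf 12}, 246 (1971).

\bibitem{mbs} M. V. N. Murthy, R. K. Bhaduri and D. Sen, Phys. Rev. Lett.
{\bf 76}, 4103 (1996).

\bibitem{ghosh} P. K. Ghosh, {\it Novel Correlations in Arbitrary Dimensions},
cond-mat/9607009.

\bibitem{gr} R. K. Ghosh and S. Rao, {\it Exactly Solvable Models in Arbitrary
Dimensions}, hep-th/9705141.

\bibitem{khare} A. Khare, {\it Exact Ground State of Several $N$-body Problems
With an $N$-body Potential}, cond-mat/9712133.

\bibitem{bklms} R. K. Bhaduri, A. Khare, J. Law, M. V. N. Murthy and D. Sen,
{\it Novel correlations in two dimensions: Two-body problem}, cond-mat/9609012.

\bibitem{gpr} N. Gurappa, P. K. Panigrahi and T. Soloman Raju, {\it A Unified
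Algebraic Approach to Few and Many-Body Hamiltonians having Linear Spectra},
cond-mat/9901073.

\bibitem{mms} S. Meljanac, M. Milekovi\'c and A. Samsarov, {\it Generalized
Calogero model in arbitrary dimensions}, hep-th/0405131.

\bibitem{bru} M.-F. Bru, J. Theor. Probab. {\bf 4}, 725 (1991).

\bibitem{herz} C. S. Herz, Ann. Math. {\bf 61}, 474 (1955).

\bibitem{larsson} M. Larsson, {\it Matrix-valued Bessel processes},
arXiv:1212.4986.

\bibitem{cv} O. A. Chalykh and A. P. Veselov, Commun. Math. Phys. {\bf 126}, 597
(1990).

\bibitem{weyl} H. Weyl, {\it The Classical Groups} (Princeton University Press,
1939), Chap. II.

\bibitem{st} W. Schachermayer and J. Teichmann, Proc. Amer. Math. Soc. {\bf 137},
519 (2009).

\bibitem{sv} A. N. Sergeev and A. P. Veselov, Commun. Math. Phys. {\bf 245}, 249
(2004).

\bibitem{om} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and
G. M. Ziegler, {\it Oriented Matroids}, 2nd ed. (Cambridge University Press, 1999).

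\end{thebibliography}
\end{document}
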